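\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bos}{\mathrm{bos}}

\title[Categorical moduli superspaces]{Existence of categorical moduli superspaces for representations of basic supergroups}
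\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Mumford's theorem on affine quotients for every completely reducible representation of a basic classical supergroup over $\C$. The ring of invariants need not be Noetherian, and odd stabilizers prevent it from separating closed orbits. We show that its spectrum is nevertheless a surjective and submersive categorical quotient, with a finite stratification by varieties. Its points are determined by a Hilbert--Mumford criterion in which one-parameter degenerations alternate with Duflo--Serganova reductions. The main step is a lifting theorem for invariants along Duflo--Serganova functors. An example for $GL(1|1)$ shows that the result fails for general representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two general constructions turn a moduli stack into a moduli space. The theorem of Keel and Mori \cite{KM97} handles finite stabilizers, and Mumford's geometric invariant theory \cite{MFK94} handles reductive ones. Peng recently proved the first for Deligne--Mumford superstacks, whose stabilizers have no odd directions \cite{Pen26}. He also showed what odd directions can do. If $\mathbb{G}_a^{0|1}$ acts on $\mathbb{A}^{1|1}$ through the vector field $\xi\partial_x$, then the invariants separate no two points, and there is no coarse moduli superspace \cite[\S4.3]{Pen26}.

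The same phenomenon stands in the way of geometric invariant theory. For the adjoint representation of $GL(1|1)$, the ring of invariants is $\C+(x-y)\C[x,y]$. It is not Noetherian, and it contracts a line of closed orbits. The classical arguments carry over when there is a Reynolds operator, as in \cite{AD26}; see also \cite{QRT26} on quotients of affine superschemes. Among the supergroups $GL(m|n)$ and $OSp(m|2n)$ with $mn\neq0$, however, only $OSp(1|2n)$ has one. For the others, invariants of tensor representations have been studied since \cite{Sgv85,BR87}. The geometry of the quotient is understood for the adjoint representation, through Sergeev's restriction theorem \cite{Sgv99} and the work of Sergeev--Veselov \cite{SV17} and Musson \cite{Mus} on the Weyl groupoid. These results start from an explicit description of the invariants. None is available for a general irreducible representation.

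We construct the quotient for all completely reducible representations. Call a supergroup \emph{basic} if it is a finite product of connected reductive groups, \emph{classical} factors $GL(m|n)$, $SL(m|n)$ with $m\neq n$, $SOSp(m|2n)$, and simply connected \emph{exceptional} factors $D(2,1;a)$, $G(3)$, $F(4)$. Let $\T$ be the category of direct summands of finite sums of tensor products of simple modules. It contains the completely reducible modules, the tensor modules and the adjoint module.

\begin{maintheorem}\label{thm:1}
Let $G$ be a basic supergroup and let $V\in\T$. Put $X=\operatorname{sSpec}\C[V]^G$ and let $\pi\colon[V/G]\to X$ be the natural morphism.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item The space $|X|$ is a finite disjoint union of locally closed subsets which, with their reduced structure, are varieties. In particular, it is Noetherian.
\item The morphism $\pi$ is surjective and submersive. Moreover, $V_\bos\to X_\bos$ is an arc-cover.
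\item The morphism $\pi$ is initial among morphisms to separated algebraic superspaces.
\end{enumerate}
\end{maintheorem}

Here an \emph{arc-cover} is a morphism along which every point with values in a valuation ring of rank at most one lifts, after an extension of the valuation ring.

We also determine the points of $X$. An odd element $u$ is \emph{homological} if $[u,u]$ is semisimple. Taking its cohomology defines the Duflo--Serganova functor $\DS_u$. On $\T$, this functor depends only on the rank $\bk$ of $u$, which is a tuple of integers, one for each factor of $G$. Write $V(\bk)$ and $\g(\bk)$ for its values on $V$ and on $\g=\operatorname{Lie}G$. We call an even vector in a representation of a supergroup \emph{polystable} if its orbit is closed and no nonzero homological element kills it.

\begin{maintheorem}\label{thm:2}
In the situation of Theorem \ref{thm:1}, each $V(\bk)$ is a representation of a supergroup $\Gamma(\bk)$ with reductive even part and with $(\operatorname{Lie}\Gamma(\bk))_1=\g(\bk)_1$, such that
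\[
X(\C)=\coprod_{\bk}\ \{\text{polystable vectors in }V(\bk)\}/\Gamma(\bk)_0 .
\]
Every even vector $v\in V=V(\mathbf 0)$ is carried to a polystable vector by finitely many moves of the following kinds.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item Replace $w\in V(\bk)$ by its limit under a one-parameter subgroup of $\Gamma(\bk)_0$.
\item If a nonzero homological $u\in\g(\bk)$ kills $w$, replace $w$ by its class in $\DS_uV(\bk)\cong V(\bl)$, where $\bl>\bk$.
\end{enumerate}
The orbit of the resulting polystable vector is $\pi(v)$, whatever moves are chosen. In particular, all invariants of positive degree vanish at $v$ if and only if $v$ can be moved to zero.
\end{maintheorem}

For a reductive group only move (A) occurs, and we recover the classical statements. Move (B) accounts for the phenomenon in Peng's example. For tensor modules of $GL(m|n)$ one can take $\Gamma(k)=GL(m-k|n-k)$. In general $\Gamma(\bk)$ has more even symmetries than $\g(\bk)$: in Example \ref{ex:hidden} we have $\g(\bk)=0$, while $\Gamma(\bk)$ acts through $SL_2$. We define $\Gamma(\bk)$ as a stabilizer of tensors and do not compute it in general. The hypothesis on $V$ cannot be dropped, by Example \ref{ex:fail}.

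The proof rests on lifting enough invariants from $V(\bk)$ to $V$. Let $f$ be an invariant tensor with $\DS_uf\neq0$. We argue as follows.
\begin{enumerate}
\item The line spanned by $f$ splits off over a product of copies of $\mathfrak{sl}(1|1)$ (Proposition \ref{prop:split}). This combines Luna's criterion for closed orbits with a multiplicity one theorem, and it is where simplicity is used most.
\item The tensor ideal generated by $f$ contains an endomorphism whose image under $\DS_u$ is not nilpotent (Proposition \ref{prop:nonnil}).
\item Hence the images under $\DS_u$ of suitable invariant tensors have a closed orbit under a general linear supergroup. Their stabilizer is $\Gamma(\bk)$, and its invariants that factor through projective modules can be lifted (Theorem \ref{thm:lift}).
\end{enumerate}

We rely on the semisimplicity theorem for $\DS_u$ due to Heidersdorf--Weissauer, Gorelik--Heidersdorf and Gorelik \cite{HW14,GH20,Gor20}. We also need the restriction of simple modules to $\mathfrak{sl}(1|1)$. Entova-Aizenbud, Serganova and Sherman determined its form for $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2m|2n)$, and expected the same answer for $\mathfrak{osp}(2m+1|2n)$ \cite{ESS23}. We prove it in all types. Step (2) uses intertwiners of generic Verma modules in the spirit of \cite{EV00}. The idea of reading a group off an algebra of tensors, used in step (3), appears for ordinary groups in \cite{Sch08}.

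We work over $\C$. Section \ref{sec:basics} collects facts on supergroups and treats quotients away from homological stabilizers. Section \ref{sec:lift} proves the lifting theorem. Section \ref{sec:main} proves Theorems \ref{thm:1} and \ref{thm:2} and gives the examples. The appendix contains the restriction and multiplicity one theorem.

\section{Basics on supergroups}\label{sec:basics}

Supergroups are affine and algebraic. We write $\Gamma_0$ for the underlying group of $\Gamma$, and use the subscripts $0$ and $1$ for even and odd parts. Morphisms of modules and individual invariants are even unless stated otherwise.

\subsection{Quasireductive supergroups}

A supergroup $\Gamma$, with Lie superalgebra $\fk$, is \emph{quasireductive} if $\Gamma_0$ is reductive. We use the following facts about such supergroups.
\begin{enumerate}[label=\normalfont(Q\arabic*)]
\item\label{Q1} Projective and injective modules coincide, and they are stable under tensoring with any module \cite{Ser11}.
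\item\label{Q2} If $\fk$ has no nonzero homological element, then every module is semisimple \cite[Proposition 6.24]{SSV24}.
\item\label{Q3} If an even vector $v$ of a module $E$ has closed $\Gamma_0$-orbit, then $\Gamma_v$ is quasireductive, by Matsushima's theorem. The orbit $\Gamma/\Gamma_v$ is a closed subsuperscheme of $E$ with coordinate ring $\operatorname{Ind}_{\Gamma_v}^\Gamma\C$; see \cite{MZ11} for quotients.
\item\label{Q4} For homological $u$, let $\DS_uM$ be the cohomology of $u$ on the kernel of $[u,u]$ in $M$. This is a symmetric monoidal functor. It takes short exact sequences to sequences exact in the middle, and it kills projective modules if $u\neq0$ \cite{DS05,GHSS22}.
\end{enumerate}
If $u$ kills an even vector $v\in E$, then \ref{Q4} gives
\begin{equation}\label{eq:value}
f(v)=(\DS_uf)([v])\qquad\text{for every invariant }f\in\C[E].
\end{equation}

Let $C\subset E_0$ be closed and $\Gamma_0$-stable. We write $\mathfrak a_C$ for the set of $b\in\C[E]$ such that $U(\fk)b$ vanishes on $C$. It is a $\Gamma$-stable ideal. By the Poincar\'e--Birkhoff--Witt theorem it contains the $(1+\dim\fk_1)$-th power of the ideal of $C$, so its zero set is $C$.

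\subsection{Transfers}\label{sec:transfers}

Assume that $\Gamma$ is quasireductive and that $\Gamma_0$ preserves a symplectic form on $\fk_1$. Then the projective module $J=U(\fk)\otimes_{U(\fk_0)}\C$ contains a nonzero invariant \cite{Gor00}. Represent it by $\iota\in U(\fk)$. For any module $M$, the elements of $\iota M_0^{\Gamma_0}$ are invariants, which we call \emph{transfers}. Since $\C\to J$ is injective, an invariant $\C\to M$ is a transfer if and only if it factors through an injective module.

Let $E$ be a finite-dimensional module on which some element of $\Gamma_0$ acts as the parity operator. Put $B=\C[E]$. The rings $B^\Gamma\subset B^{\Gamma_0}$ are purely even, and the transfers form an ideal $I\subset B^\Gamma$.

\begin{lemma}\label{lem:transfer}
Let $H\subset E_0$ be the set of vectors killed by some nonzero homological element.
\begin{enumerate}[label=\normalfont(\arabic*)]
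\item The ideal $I$ vanishes on $H$.
\item Let $v$ be polystable and let $C\not\ni v$ be closed and $\Gamma_0$-stable. Then some $g\in I$ has $g(v)=1$ and $g|_C=0$.
\item If $f\in B^\Gamma$ vanishes on $H$, then a power of $f$ lies in $I$.
\item The complement of the zero set of $I$ in $\Spec B^\Gamma$ is of finite type and lies in the image of $E_0$. Its closed points correspond to the polystable orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \ref{Q4} and \eqref{eq:value}. In (2), the module $\operatorname{Ind}_{\Gamma_v}^\Gamma\C$ is injective by \ref{Q2} and \ref{Q3}, hence projective. The ideal $\mathfrak a_C$ maps onto it. Let $g$ be the image of $1$ under a section.

Let $g\in I$ and let $M$ be an equivariant $B_g$-module. Multiplication by $g$ on $M$ is invertible and factors through $J\otimes M$, so $M$ is projective. Now let $f$ be as in (3). Every closed orbit on which $f\neq0$ is polystable. By (2), the locus $f\neq0$ is therefore covered by finitely many loci $g_i\neq0$ with $g_i\in I$. The \v Cech complex of this cover is a finite right resolution of $B_f$ by projective modules. It splits, so $B_f$ is injective and $1\in B_f$ is a transfer. Clearing denominators proves (3).

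For (4), let $g=\iota h$ with $h\in B^{\Gamma_0}$. Then $b\mapsto\iota(hb)/g$ is a $B^\Gamma_g$-linear retraction of $B^{\Gamma_0}_g$ onto $B^\Gamma_g$. Thus $B^\Gamma_g$ is a pure subalgebra of a finitely generated algebra. It is finitely generated by \cite{Has05}, and $\Spec B_g^{\Gamma_0}\to\Spec B_g^\Gamma$ is surjective. The closed points of the source are the closed orbits on which $g\neq0$. They are polystable by (1), and they have distinct images by (2). By (2) again, every polystable orbit occurs for some $g$. Finitely many $g$ suffice because $E_0$ is Noetherian.
\end{proof}

\subsection{Basic supergroups and Duflo--Serganova functors}

Let $G$ be basic, with maximal torus $T$ and Weyl group $\mathcal W$. Fix a nondegenerate invariant form on each factor of $\g$. We take it to be rational on characters, except on factors $D(2,1;a)$ with $a\notin\mathbb Q$. An isotropic root $\alpha$ gives a subalgebra $\s_\alpha\cong\mathfrak{sl}(1|1)$ with basis $x_\alpha\in\g_\alpha$, $y_\alpha\in\g_{-\alpha}$ and $c_\alpha=[x_\alpha,y_\alpha]$.

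An \emph{iso-set} is a set $A$ of linearly independent, mutually orthogonal isotropic roots. Its \emph{rank} records the number of its elements in each factor, and ranks are ordered componentwise. Put $\s_A=\bigoplus_{\alpha\in A}\s_\alpha$ and $x_A=\sum_{\alpha\in A}x_\alpha$. Let $\fc_A$ be the centralizer of $\s_A$, and let $\Lambda_A$ be the group of characters of $T$ orthogonal to $A$. We use the following facts.
\begin{enumerate}[label=\normalfont(B\arabic*)]
\item\label{B1} The only roots in the span of $A$ are those of $\pm A$. The set $\pm A$ is determined by its rank up to $\mathcal W$.
\item\label{B2} A character orthogonal to $\Lambda_A$ lies in $\mathbb QA$.
\item\label{B3} The algebra $\g_A=\DS_{x_A}\g$ is $\fc_A/\langle c_\alpha:\alpha\in A\rangle$ \cite{DS05}. In rank $k$, the factors $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$, $\mathfrak{osp}(m|2n)$ become $\mathfrak{gl}(m-k|n-k)$, $\mathfrak{sl}(m-k|n-k)$, $\mathfrak{osp}(m-2k|2n-2k)$. The exceptional factors allow only $k\le1$, and for $k=1$ they become $\C$, $\mathfrak{sl}_2$, $\mathfrak{sl}_3$.
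\item\label{B4} Every homological element is conjugate into some $\s_A$ \cite[\S3]{SS22}.
\item\label{B5} If $S$ is simple, then the $\g_A$-module $\DS_{x_A}S$ is semisimple and has no nonzero odd endomorphism \cite{HW14}, \cite[Theorem B]{GH20}, \cite{Gor20}.
\end{enumerate}
Fact \ref{B1} is read off from the root systems. Fact \ref{B2} is clear when the form is rational. For irrational $a$, it holds because the only rational relation among $1$, $a$, $-1-a$ is that their sum is zero.

\begin{definition}
A module $M$ is \emph{split} for $\alpha$ if, over $\s_\alpha$, it is the direct sum of a module with zero action and a projective module. In that case we put
\[
D_\alpha M=M^{\s_\alpha}/(M^{\s_\alpha}\cap\s_\alpha M).
\]
\end{definition}

Projectivity here refers to modules on which $c_\alpha$ is semisimple, and $M^{\s_\alpha}$ includes the odd invariants. Split modules are closed under sums, summands, duals and tensor products. On them, the natural maps from $D_\alpha$ to $\DS_{x_\alpha}$ and to $\DS_{y_\alpha}$ are isomorphisms of tensor functors. The advantage of $D_\alpha$ is that the whole normalizer of $\s_\alpha$ acts on it.

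For $G=GL(m|n)$, let $G'=GL(m-1|n-1)$, and let $N$ be the maximal torus of the complementary $GL(1|1)$ with root $\alpha$. For the full group $G=OSp(m|2n)$, let $G'=OSp(m-2|2n-2)$, and let $N$ be the normalizer of $\s_\alpha$ in the complementary $OSp(2|2)_0$. In this case $N$ is generated by a torus of index two and an element inverting it. In both cases $N\times G'$ acts on $D_\alpha M$.

\begin{theorem}\label{thm:branch}
Let $G$ be $GL(m|n)$, $OSp(m|2n)$ or exceptional, and let $\alpha$ be an isotropic root.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item Every simple module is split for $\alpha$.
\item In the first two cases, $D_\alpha$ takes multiplicity-free semisimple $G$-modules to multiplicity-free semisimple $(N\times G')$-modules.
\end{enumerate}
\end{theorem}

Multiplicities are counted without regard to parity. The proof is in Appendix \ref{app}. Part (1) passes to $SL(m|n)$ and $SOSp(m|2n)$ by restriction. Together with \ref{B5}, it allows us to iterate the functors $D_\alpha$. Thus an ordered iso-set $A$ of a basic supergroup defines a tensor functor $D_A$ on $\T$.

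\begin{lemma}\label{lem:formal}
There is a $\fc_A$-linear isomorphism of tensor functors $D_A\cong\DS_{x_A}$ on $\T$. As a tensor functor to superspaces, $D_A$ depends only on the rank of $A$. If $u\in\g_A$ is nonzero and homological, then $\DS_u\circ D_A\cong D_{A'}$ for an iso-set $A'\supsetneq A$.
\end{lemma}

\begin{proof}
By \ref{B4} for $\g_A$, we may assume that $u=\sum_{\beta\in A'\setminus A}(a_\beta x_\beta+b_\beta y_\beta)$ with every term nonzero. Let $M$ be the image under $D_A$ of an object of $\T$. A joint eigenspace of the $c_\beta$ with a nonzero eigenvalue contributes nothing to $\DS_uM$, because some $x_\beta$ or $y_\beta$ gives a contracting homotopy. We may therefore replace $M$ by the common kernel of the $c_\beta$.

Fix $\beta$, and suppose by symmetry that $a_\beta\neq0$. Consider the maps
\[
M\longleftarrow\ker y_\beta\longrightarrow\ker y_\beta/y_\beta M=D_\beta M.
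\]
Since $M$ is split, $M/\ker y_\beta$ and $y_\beta M$ are acyclic for $x_\beta$. Grade them by a cocharacter of $T$ that is positive on $\beta$ and zero on the rest of $A'$. Then $a_\beta x_\beta$ is the leading term of $u$, so they are acyclic for $u$. Hence both maps induce isomorphisms on $u$-cohomology. The maps are compatible with tensor products, and $\s_\beta$ acts by zero on $D_\beta M$. Induction on $|A'\setminus A|$ proves the last assertion.

The same argument, started from the empty iso-set with $u=x_A$, proves the first assertion for every ordering of $A$. The second follows from \ref{B1}, since $D_\alpha=D_{-\alpha}$.
\end{proof}

\section{Lifting invariants along Duflo--Serganova functors}\label{sec:lift}

In this section we fix a basic supergroup $G$ and an iso-set $A$.

\subsection{Splitting over $\s_A$}

\begin{proposition}\label{prop:split}
Let $M\in\T$ and let $f\in M$ be a $G$-invariant with $D_Af\neq0$. Then there is a functional $m$ on $M$, invariant under $\s_A$ and $T$, with $m(f)=1$.
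\end{proposition}

\begin{proof}
We may enlarge the factors $SL$ and $SOSp$ to $GL$ and $OSp$. Indeed, simple modules of the smaller group are summands of simple modules of the larger one, and its invariants are sums of semi-invariants of the larger one. We may then assume that $M=S_1\otimes\dots\otimes S_r$, where each $S_i$ is a simple module of a single factor.

Suppose that the factor acting on $S_i$ is classical and contains $k$ roots of $A$. Let $G_A$ be its subgroup $GL(m-k|n-k)$ or $OSp(m-2k|2n-2k)$, and let $K_i$ be the group of even $G_A$-automorphisms of $D_AS_i$. For the other factors, let $K_i$ be the group of scalars. In both cases $K_i$ is a product of ordinary general linear groups acting on multiplicity spaces, and:
\begin{quote}
$(*)$ every operator on $D_AS_i$ that commutes with $K_i$ is induced by an $\s_A$-endomorphism of $S_i$, not necessarily even.
\end{quote}
In the classical case this follows from \ref{B5} and the density theorem, since $G_A$ centralizes $\s_A$. In the other cases the factor contains at most one root of $A$, and it follows from Theorem \ref{thm:branch}(1).

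Put $K=\prod K_i$. Let $\Sigma\subset K$ be the image of the product of the groups $N^k$ over the classical factors. It is reductive. By Theorem \ref{thm:branch}(2), applied $k$ times, $D_AS_i$ is multiplicity-free over $N^k\times G_A$ in the classical case. So the centralizer $K^\Sigma$ is a torus, which rescales the simple summands.

Let $\theta$ be the identity on the orthosymplectic factors and the Chevalley automorphism on the others. It preserves each $\s_\alpha$. There are even isomorphisms $\phi_i\colon S_i\to S_i^*$ that are equivariant up to $\theta$. In the classical case, every simple $(N^k\times G_A)$-module is likewise isomorphic to its $\theta$-twisted dual. By multiplicity one, $D_A\phi_i$ therefore maps each simple summand of $D_AS_i$ to the dual of that same summand.

Let $f'=(\bigotimes\phi_i)(f)\in M^*$. This is again an invariant. The vector $\xi=(D_Af,D_Af')$ is fixed by $\Sigma$, and the $K^\Sigma$-weights occurring in $D_Af'$ are the negatives of those occurring in $D_Af$. Hence the closed orbit in $\overline{K^\Sigma\xi}$ is not $\{0\}$. Luna's criterion \cite{Lun75} says that a $\Sigma$-fixed vector with closed $K^\Sigma$-orbit has closed $K$-orbit. It follows that $0\notin\overline{K\xi}$.

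So some $K$-invariant polynomial without constant term is nonzero at $\xi$. As $K$ contains the scalars, we may take it to be
\[
(a,b)\longmapsto\langle b^{\otimes d},\tau(a^{\otimes d})\rangle,\qquad d\ge1,
\]
where $\tau$ is an even $K$-endomorphism of $(D_AM)^{\otimes d}$. By Schur--Weyl duality, $\tau$ lies in the algebra generated by the operators in $(*)$ and the permutations of the $d$ copies of each $D_AS_i$. Koszul signs do not change this algebra, since the parity operators are among those in $(*)$. Thus $\tau$ is induced by an $\s_A$-endomorphism $\tilde\tau$ of $M^{\otimes d}$. The functional
\[
z\longmapsto\langle f'^{\otimes d},\tilde\tau(z\otimes f^{\otimes(d-1)})\rangle
\]
is $\s_A$-invariant and nonzero on $f$. Take its $T$-invariant component and rescale.
\end{proof}

\subsection{From $\s_A$ to $G$}

Let $Z\subset T$ be the identity component of $\bigcap_{\alpha\in A}\ker\alpha$. By \ref{B1}, its centralizer in $\g$ is $\fl=\ft+\s_A$. We write $M[\nu]$ for the $Z$-weight spaces of $M$, and $\sch$ for the supercharacter.

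\begin{lemma}\label{lem:Y}
Let $f\colon\C\to M$ be as in Proposition \ref{prop:split}. There is a finite-dimensional $G$-module $Y$ such that $1_Y\otimes f$ has a retraction and $(\sch Y)|_Z\neq0$.
\end{lemma}

\begin{proof}
Choose a cocharacter of $Z$ that is nonzero on all nonzero $Z$-weights of $\g$ and $M$. It gives a parabolic subalgebra $\fl\oplus\fn$. Write $\Delta$ for induction from this subalgebra to $\g$. Each $\chi\in\Lambda_A$ is a character of $\fl$. The module $\Delta(\chi)\otimes M$ has a filtration with quotients $\Delta(\chi\otimes M[\nu])$. If the Casimir element acts on $\Delta(\chi)$ by $c$, then its eigenvalues on these quotients have the form $c+2(\chi,\nu)+b$, with $b$ in a finite set independent of $\chi$.

By \ref{B2}, a general $\chi_0\in\Lambda_A$ has $(\chi_0,\nu)\neq0$ for all $\nu\neq0$ occurring in $M$. Take $\chi=n\chi_0$ with $n$ large. Then the generalized $c$-eigenspace of $\Delta(\chi)\otimes M$ is identified with that of $\Delta(\chi\otimes M[0])$, and $1\otimes f$ is identified with $\Delta(1\otimes f)$. The functional $m$ of Proposition \ref{prop:split} therefore gives a retraction of $1_{\Delta(\chi)}\otimes f$.

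Let $\mathcal Z^i$ be the derived Zuckerman functors from $(\g,T)$-modules to $G$-modules \cite{San99}. They commute with tensoring by finite-dimensional $G$-modules and with restriction to $\g_0$. Put $Y=\bigoplus_i\Pi^i\mathcal Z^i\Delta(\chi)$, where $\Pi$ is the parity shift. Then $1_Y\otimes f$ has a retraction. Since $\fl_0=\ft$, the module $\Delta(\chi)$ has a finite filtration by Verma modules of $\g_0$. By the Borel--Weil--Bott theorem, $Y$ is finite-dimensional and
\[
\sch Y=\sum_{w\in\mathcal W}w(e^\chi\delta),\qquad
\delta=\frac{\prod_{\beta\text{ a root of }\fn_1}(1-e^{-\beta})}{\prod_{\beta\text{ a root of }\fn_0}(1-e^{-\beta})}.
\]

No even root is trivial on $Z$, so we may restrict this sum term by term. The term of $w$ vanishes on $Z$ unless $w$ preserves $\pm A$. Moreover,
\[
\delta|_Z=\prod_\nu(1-e^{-\nu})^{-\operatorname{sdim}\fn[\nu]}.
\]
The $\s_A$-module $\fn[\nu]$ has superdimension zero unless all $c_\alpha$ kill it. So this product involves only restrictions of elements of $\Lambda_A$.

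For general $\chi_0$, an element $w$ that preserves $\pm A$ and fixes $\chi_0|_Z$ fixes all of $\Lambda_A|_Z$, and hence fixes $\delta|_Z$. We conclude that $(\sch Y)|_Z=\sum_\psi e^{n\psi}\delta_\psi$, where the $\psi$ are distinct characters of $Z$, the $\delta_\psi$ do not depend on $n$, and one $\delta_\psi$ is a positive multiple of $\delta|_Z\neq0$. By the Vandermonde determinant, this sum is nonzero for infinitely many $n$.
\end{proof}

The module $Y$ need not lie in $\T$. We remove it by taking partial traces.

A \emph{tensor space} of $W$ is a finite sum of modules $W^{\otimes i}\otimes(W^*)^{\otimes j}$. Given $V\in\T$, we fix a faithful semisimple module $W$ with the following properties.
\begin{itemize}
\item Both $V$ and $\g$ are summands of tensor spaces of $W$.
\item $W$ contains the natural module of each classical factor.
\item For each factor $D(2,1;a)$, the module $W$ contains a simple module $S$ of this factor such that its one-dimensional reduction acts nontrivially on $D_\alpha S$, if such an $S$ exists.
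\end{itemize}

\begin{proposition}\label{prop:nonnil}
Let $M\in\T$ and let $f\colon\C\to M$ satisfy $D_Af\neq0$. Then there are a tensor space $L$ of $W$ and a $G$-morphism $g\colon L\otimes M\to L$ such that $D_A(g\circ(1_L\otimes f))$ is not nilpotent.
\end{proposition}

\begin{proof}
Let $r\colon Y\otimes M\to Y$ be a retraction from Lemma \ref{lem:Y}. Let $\Omega\in\g\otimes\g$ be the Casimir tensor, acting on $L\otimes Y$. Define $g$ as the partial supertrace over $Y$ of $\Omega^n\circ(1_L\otimes r)$. Then $g\circ(1_L\otimes f)$ is the partial supertrace of $\Omega^n$.

Apply the tensor functor $\DS_{x_A}$, and put $Y_A=\DS_{x_A}Y$. The resulting operator on $D_AL$ is the action of
\[
z_n=(1\otimes\operatorname{str}_{Y_A})(\Omega_A^n)\in U(\g_A),
\]
where $\Omega_A$ is the Casimir tensor of $\g_A$. On a highest weight vector of weight $\lambda$, the element $z_n$ acts by $P_n(\lambda)$, where $P_n$ is a polynomial of degree at most $n$. Its part of degree $n$ is
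\[
\sum_\nu\operatorname{sdim}Y_A[\nu]\cdot(\lambda,\nu)^n.
\]

Let $\mathfrak a$ be the span of the weights of $D_AW$. By \ref{B3} and the choice of $W$, it is the dual of the Cartan subalgebra of $\g_A$, except that it omits the one-dimensional factors that act trivially on $D_AS$ for all simple $S$. So the form is nondegenerate on $\mathfrak a$. By middle exactness, $\mathfrak a$ contains the weights of $Y_A$. Since $\sch Y_A=(\sch Y)|_Z\neq0$, some $P_n$ is nonzero on $\mathfrak a$.

The highest weights of the reductive algebra $(\g_A)_0$ in the tensor spaces of $D_AW$ are Zariski dense in $\mathfrak a$. Applying distinct positive odd root vectors to such a highest weight vector, of weight $\mu$, produces a $\g_A$-highest weight vector of weight $\mu+\beta$. Here $\beta$ lies in a fixed finite set. Choose $\mu$ with $\prod_\beta P_n(\mu+\beta)\neq0$. Then $z_n$ has a nonzero eigenvalue on the corresponding $D_AL$.
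\end{proof}

\subsection{The supergroup $\Gamma_A$}

Put $U=D_AW$. The functor $D_A$ takes each tensor space of $W$ to the corresponding tensor space of $U$. We call a tensor of $U$ \emph{liftable} if it is the image of a $G$-invariant tensor.

\begin{definition}
The supergroup $\Gamma_A\subset GL(U)$ is the stabilizer of all liftable tensors.
\end{definition}

It acts on $D_AM$ for every summand $M$ of a tensor space of $W$, compatibly with all $G$-morphisms. It contains the parity operator.

We use two consequences of Schur--Weyl duality for $GL(U)$ \cite{Sgv85,BR87}. First, morphisms between tensor spaces are built from permutations, evaluations and coevaluations. So equivariant polynomial maps between tensor spaces take liftable tensors to liftable tensors.

Second, some Schur functor $\mathbb S$ makes $\mathbb SU$ a nonzero typical module, which is projective. It follows that every subquotient of a tensor space embeds in a tensor space. Indeed, if $Q$ is a quotient of a tensor space $E$, then $Q$ embeds in $Q\otimes\mathbb SU\otimes(\mathbb SU)^*$. This module is projective, so it is a summand of $E\otimes\mathbb SU\otimes(\mathbb SU)^*$.

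\begin{proposition}\label{prop:closed}
The supergroup $\Gamma_A$ is the stabilizer of one liftable tensor with closed $GL(U)_0$-orbit. It is quasireductive, and $(\operatorname{Lie}\Gamma_A)_1=(\g_A)_1$.
\end{proposition}

\begin{proof}
By Noetherianity, $\Gamma_A$ is the stabilizer of one liftable tensor $\xi$. Let $O$ be its orbit and put $C=\overline O\setminus O$. Choose a finite-dimensional $GL(U)$-submodule of $\mathfrak a_C$ that does not vanish at $\xi$, and embed its dual in a tensor space. This gives an equivariant polynomial map $F$ to a tensor space, with $F(\xi)\neq0$ and $F|_C=0$.

The tensor $F(\xi)$ is liftable. By Proposition \ref{prop:nonnil}, there is a liftable tensor $\eta$ such that the operator $\eta\circ(1\otimes F(\xi))$ is not nilpotent. The pair $(\xi,\eta)$ still has stabilizer $\Gamma_A$, so its orbit is the graph of a morphism defined on $O$. Let $(\xi',\eta')$ lie in the closure of this orbit. The characteristic polynomial of $\eta'\circ(1\otimes F(\xi'))$ is the same as for $(\xi,\eta)$. Hence $F(\xi')\neq0$ and $\xi'\in O$. A graph is closed over $O$, so the orbit of $(\xi,\eta)$ is closed. By \ref{Q3}, $\Gamma_A$ is quasireductive.

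The algebra $\g_A$ kills all liftable tensors, and the action map $\g_A\otimes U\to U$ is liftable. So the image of $\g_A$ is an ideal of $\operatorname{Lie}\Gamma_A$. The odd part of $\g_A$ maps injectively, since it acts faithfully on $\g_A=D_A\g$. Let $e\in\operatorname{Lie}\Gamma_A$ be an odd weight vector for the Cartan subalgebra of $\g_A$. If its weight is nonzero, then $e$ lies in the ideal. If its weight is zero, then $e$ kills $\g_A$, because each weight space of $\g_A$ is purely even or purely odd. In that case $e$ is an odd $\g_A$-endomorphism of $D_AS$ for each simple summand $S$ of $W$. So $e=0$ by \ref{B5}.
\end{proof}

The invariant form on $\g_A$ is liftable, and it is symplectic on the odd part. Hence Section \ref{sec:transfers} applies to $\Gamma_A$. An odd element is homological in $\operatorname{Lie}\Gamma_A$ if and only if it is homological in $\g_A$.

\begin{theorem}\label{thm:lift}
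Let $M$ and $Q$ be summands of tensor spaces of $W$, with $D_AQ\neq0$. Every $\Gamma_A$-transfer $\varphi\in D_AM$ has the form $D_Af$ for a $G$-invariant $f\in M$. One can choose $f$ so that $D_{A'}f=0$ for every iso-set $A'$ with $D_{A'}Q=0$.
\end{theorem}

\begin{proof}
Put $P=\mathbb SW\otimes Q$, so that $D_AP\neq0$. The coevaluation $\C\to D_A(P\otimes P^*)$ is injective, and $\varphi$ factors through an injective $\Gamma_A$-module. So $\varphi$ extends to a $\Gamma_A$-morphism $\psi\colon D_A(P\otimes P^*)\to D_AM$.

Using the given inclusions of summands, we regard $\psi$ as a $\Gamma_A$-invariant in $E'=(\mathbb SU)^*\otimes E''$, where $E''$ is a tensor space of $U$. Note that $E'$ is a projective $GL(U)$-module. Let $\xi\in E$ be the tensor of Proposition \ref{prop:closed}. By \ref{Q3}, the map
\[
\C[E]\otimes E'\longrightarrow\C[GL(U)/\Gamma_A]\otimes E'
\]
is surjective. Its target is projective, so it is surjective on invariants. By Frobenius reciprocity, $\psi$ is therefore the value at $\xi$ of an equivariant polynomial map $E\to E'$. Thus $\psi$ is liftable, and $\psi=D_A\tilde\psi$ for a $G$-morphism $\tilde\psi\colon P\otimes P^*\to M$. Let $f$ be the composite of the coevaluation with $\tilde\psi$. If $D_{A'}Q=0$, then $D_{A'}P=0$, and so $D_{A'}f=0$.
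\end{proof}

\section{Mumford's theorem for basic supergroups}\label{sec:main}

\subsection{The stratification}

For each rank $\bk$, choose an iso-set $A$ of that rank. Write $D_\bk=D_A$, $V(\bk)=D_AV$ and $\Gamma(\bk)=\Gamma_A$. Let $B(\bk)=\C[V(\bk)]$, and let $I(\bk)$ be its ideal of transfers. Put $R=\C[V]^G$, including the odd invariants. Then $|X|=|\Spec R_0|$.

The functor $D_\bk$ gives a homomorphism $\rho_\bk\colon R_0\to B(\bk)^{\Gamma(\bk)}$. Let $R(\bk)$ be its image. We regard $\Spec R(\bk)$ as a closed subset of $|X|$. Theorem \ref{thm:lift}, applied to the symmetric powers of $V^*$, gives
\begin{equation}\label{eq:sandwich}
I(\bk)\subset R(\bk)\subset B(\bk)^{\Gamma(\bk)}.
\end{equation}
Let $X(\bk)$ be the complement of the zero set of $I(\bk)$ in $\Spec R(\bk)$. Since $I(\bk)$ is an ideal of both rings in \eqref{eq:sandwich}, they agree after inverting any of its elements. So $X(\bk)$ is the scheme of finite type described in Lemma \ref{lem:transfer}(4). It is irreducible or empty.

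By \eqref{eq:value} and Lemma \ref{lem:formal}, the morphism $V(\bk)_0\to\Spec R_0$ factors through $V_0$. To see this, choose a linear section of $\ker x_A\to\DS_{x_A}V$.

\begin{proposition}\label{prop:strata}
The space $|X|$ is the disjoint union of the $X(\bk)$.
\end{proposition}

\begin{proof}
Let $\mathfrak p\subset R_0$ be prime. Choose $\bk$ maximal with $\ker\rho_\bk\subset\mathfrak p$. There is an element $f\notin\mathfrak p$ that lies in $\ker\rho_\bl$ for all $\bl>\bk$. Suppose that a nonzero homological element kills $v\in V(\bk)_0$. By \eqref{eq:value} and Lemma \ref{lem:formal}, $(\rho_\bk f)(v)$ is a value of some $\rho_\bl f$ with $\bl>\bk$, so it is zero. By Lemma \ref{lem:transfer}(3), a power of $\rho_\bk f$ lies in $I(\bk)$. Hence $\mathfrak p\in X(\bk)$.

For disjointness, let $\bl\not\le\bk$. Choose a factor $\mathfrak h$ of $\g$ in which $\bl$ exceeds $\bk$, and let $D_\bl\mathfrak h$ have dimension $p|q$. The odd dimension of $D_\bk\mathfrak h$ is greater than $q$. Let $Q$ be the Schur functor of the rectangle with $p+1$ rows and $q+1$ columns, applied to $\mathfrak h$. Then $D_\bl Q=0$ and $D_\bk Q\neq0$. By Theorem \ref{thm:lift}, every element of $I(\bk)$ lifts to $\ker\rho_\bl$. So $X(\bk)$ does not meet $\Spec R(\bl)$.
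\end{proof}

This proves Theorem \ref{thm:1}(1). With Lemma \ref{lem:transfer}(4), it also shows that $\pi$ is surjective.

\begin{proof}[Proof of Theorem \ref{thm:2}]
The properties of $\Gamma(\bk)$ are in Proposition \ref{prop:closed}. The description of $X(\C)$ follows from Proposition \ref{prop:strata} and Lemma \ref{lem:transfer}(4). In move (B) we use an isomorphism from Lemma \ref{lem:formal}. Both moves preserve the image in $X$: the first by invariance, and the second by \eqref{eq:value}.

By the classical Hilbert--Mumford theorem for $\Gamma(\bk)_0$, one move (A) reaches a closed orbit. If this orbit is not polystable, then a move (B) is available, and it raises the rank. So the process ends at a polystable vector, whose orbit must be $\pi(v)$. Finally, $\pi(0)$ is represented by the zero vector in maximal rank.
\end{proof}

\subsection{A valuative criterion}

The next argument takes the place of finite generation.

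\begin{proof}[Proof of Theorem \ref{thm:1}(2)]
Let $R_0\to\mathcal O$ be a homomorphism to a valuation ring of rank at most one. We may assume that the fraction field $F$ of $\mathcal O$ is algebraically closed. The generic point lands in some $X(\bk)$. It lifts to a point $v\in V(\bk)_0(F)$ at which some transfer $\iota h$ is nonzero. By \eqref{eq:sandwich}, every transfer takes a value in $\mathcal O$ at $v$.

Put $B=B(\bk)$ and $\Gamma=\Gamma(\bk)$. We claim that $p(v)\in\mathcal O$ for all $p\in B^{\Gamma_0}$. We may assume that $p(v)\neq0$. Since $\iota$ is a differential operator, the Leibniz rule gives
\[
\iota(hp^n)(v)=q(n)\,p(v)^n\qquad(n\ge0)
\]
for a polynomial $q\in F[t]$ with $q(0)=(\iota h)(v)\neq0$. The left side lies in $\mathcal O$. The residue field has characteristic zero, so $|q(n)|$ equals the Gauss norm of $q$ for all but finitely many $n$. Letting $n$ grow gives $|p(v)|\le1$, as claimed.

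We obtain an $\mathcal O$-point of $\Spec B^{\Gamma_0}$ over the given point of $X$. The classical quotient $V(\bk)_0\to\Spec B^{\Gamma_0}$ is universally submersive \cite[Theorem 1.1]{MFK94}, and its target is Noetherian. So the point lifts to $V(\bk)_0$ after an extension of valuation rings \cite[\S2]{Ryd10}, and hence to $V_0$. Thus $V_\bos\to X_\bos$ is an arc-cover.

Now let $C\subset|X|$ have closed preimage. By Proposition \ref{prop:strata}, $X$ has finite Krull dimension. So every specialization is a chain of immediate ones, and each of those is realized by a valuation ring of rank one. Hence $C$ is stable under specialization. As $C$ is the image of an affine scheme, it is closed \cite[Tag 00HY]{Stacks}.
\end{proof}

\subsection{Categorical moduli superspaces}

We use the theorem of Bhatt and Mathew that separated \'etale morphisms of finite presentation satisfy effective descent along arc-covers of affine schemes \cite[\S5]{BM21}. We also use that a superspace, its bosonic reduction and its underlying reduced space have the same \'etale site \cite[\S3.2]{Pen26}.

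\begin{proof}[Proof of Theorem \ref{thm:1}(3)]
Let $\varphi\colon V\to Y$ be a $G$-invariant morphism to a separated algebraic superspace. There is at most one factorization through $X$. Indeed, the equalizer of two factorizations is closed in $X$, and $R\to\C[V]$ is injective. The same holds after any \'etale base change on $X$. For existence, we may assume that $Y$ is quasi-compact. Choose an \'etale surjection $Y'\to Y$ with $Y'$ affine.

We first show that $\pi(v)=\pi(v')$ implies $\varphi(v)=\varphi(v')$, for $v,v'\in V_0$. Lift $\varphi(0)$ to $Y'$. Then $\varphi$ lifts uniquely to $Y'$ on each infinitesimal neighbourhood of $0$, and the lift is invariant by uniqueness. So functions on $Y'$ pull back to power series whose homogeneous terms lie in $R$. The morphisms $t\mapsto\varphi(tv)$ and $t\mapsto\varphi(tv')$ therefore agree to infinite order at $t=0$. Their equalizer is closed in $\mathbb A^1$, so they are equal.

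The scheme $V_\bos\times_{X_\bos}V_\bos$ is of finite type over $\C$. By the previous paragraph, the two morphisms from its reduction to $Y$ agree. This gives a descent datum on the affine \'etale cover $V'=V\times_YY'$ of $V$. By Theorem \ref{thm:1}(2) and arc-descent, $V'\cong V\times_XX'$ for an \'etale surjection $X'\to X$. Both sides carry a lift of the $G$-action on $V$. The two lifts agree, since $G$ is connected and $V'\to V$ is separated and \'etale.

Invariants commute with flat base change, and $Y'$ is affine. So the invariant morphism $V'\to Y'$ factors through $X'$. By uniqueness, the two resulting morphisms $X'\times_XX'\to Y$ agree. Hence $X'\to Y$ descends to the required morphism $X\to Y$.
\end{proof}

We finish with three examples.

\begin{example}
Let $G=GL(m|n)$ and let $V$ be a summand of a tensor space of $W=\C^{m|n}$. By Schur--Weyl duality, every liftable tensor is $GL(U)$-invariant. So $\Gamma(k)=GL(m-k|n-k)$. The points of $X$ are the isomorphism classes of polystable tensors of the given type, in all the dimensions $(m-k|n-k)$ together.
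\end{example}

\begin{example}\label{ex:hidden}
Let $G=GL(2|2)$, let $S$ be the simple module $\Pi\,\mathfrak{psl}(2|2)$, and let $V=S\oplus S$. Take $A$ of rank two. Then $\g_A=0$ and $D_AS=\C^2$. We show that $\Gamma(2)$ acts on $\C^2$ through $SL_2$.

Put $E=(\s_A)_1\subset S_0$, and let $\omega$ be the symplectic form on $E$ given by the invariant form. Choose $h\in\ft$ of supertrace zero outside $\s_A$. For $u\in E$, put $u'=[h,u]$; the map $u\mapsto u'$ is bijective. The element $u$ kills $v\in E\subset S$ exactly when $\omega(u',v)=0$, and $u'$ is $u$-exact in $S$. By \eqref{eq:value}, an invariant $f(v_1,v_2)$ is unchanged on $E\oplus E$ when we add to $v_1$ or $v_2$ a vector orthogonal to both.

Suppose that $v_1,v_2$ span a nondegenerate plane $P$. The function $g\mapsto f(gv_1,gv_2)$ on $Sp(E)$ is then killed by the left-invariant vector fields from $P\otimes P^\perp\subset\mathfrak{sp}(E)$. These generate $\mathfrak{sp}(E)$, so $f|_{E\oplus E}$ is a polynomial in $\omega(v_1,v_2)$. Every class in $D_AS$ is represented in $E$, so $R(2)=\C[\det]$. In maximal rank $I(2)$ is the unit ideal, so $\C[\det]$ is the full ring of $\Gamma(2)$-invariants. The only reductive subgroup of $SL_2$ with this ring of invariants is $SL_2$.
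\end{example}

\begin{example}\label{ex:fail}
Let $G=GL(1|1)$ and $M=\Pi\,\mathfrak{pgl}(1|1)$. Put $V=M\oplus M^*\oplus\operatorname{Ber}\oplus\operatorname{Ber}^{-1}$, with the last two summands even. We show that $\pi$ is not surjective.

Write an even vector as $(z,\phi,t_1,t_2)$, with $z\in\g_1$ and $\phi\in\g_1^*$. A nonzero $u\in\g_1$ kills $M_0$ and maps $M_1$ onto a line of $M_0$. Every line arises in this way, and $u$ kills $\phi$ exactly when $\phi$ vanishes on that line. By \eqref{eq:value}, the value of an invariant at a point with $\phi\neq0$ depends only on $\phi$, $q=\phi(z)$, $t_1$ and $t_2$. The locus $\phi=0$ has codimension two, so the value is a polynomial in these variables. Setting $\phi=0$ and $q=t_1=t_2=1$ therefore defines a point of $X$.

The functions $q$ and $t_1t_2$ are restrictions of invariants. So is the product of each coordinate of $\phi$ with the $t_i$ of opposite weight. A vector over our point would thus have $\phi=0$ and $\phi(z)=1$, which is impossible.
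\end{example}

\appendix

\section{Restriction of simple modules to $\mathfrak{sl}(1|1)$}\label{app}

We prove Theorem \ref{thm:branch}. Write $\s=\s_\alpha$, $x=x_\alpha$ and $y=y_\alpha$. We ignore parity shifts. The reduction by translation functors is modelled on \cite{GH20}.

We use the classification of indecomposable $\mathfrak{gl}(1|1)$-modules, recalled in \cite[\S2]{ESS23}. The non-projective ones are one-dimensional or are zigzags. It has two consequences. A module killed by both $\DS_x$ and $\DS_y$ is projective. A module isomorphic to its contragredient, with $\dim\DS_x\le1$, is split, because zigzags would occur in contragredient pairs.

\subsection{Defect one}\label{sec:defect1}

Let $G$ be $SOSp(2|2)$, $SOSp(3|2)$ or exceptional. We need the following facts, which are collected in \cite[\S2]{Gor20} and rest on \cite{Ger00,Mar14}.
\begin{itemize}
\item The simple modules of a non-semisimple block are the vertices of a graph $A_\infty^\infty$ or $D_\infty$. The projective cover of $S$ has three Loewy layers: $S$, the sum of the neighbours of $S$, and $S$.
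\item In type $A^\infty_\infty$, each $\DS_xS$ is multiplicity-free over the reductive algebra $\DS_x\g$.
\item In type $D_\infty$, label the two ends $S_0,S_1$ and the remaining chain $S_2,S_3,\dots$. Then $\DS_xS_0\cong\DS_xS_1$ is simple.
\item The groups $SOSp(2|2)$ and $SOSp(3|2)$ each have one such block, of type $A^\infty_\infty$ and $D_\infty$ respectively.
\end{itemize}
Let $K$ be the normalizer of $\s$ in $G$. The odd part of its Lie superalgebra is $\s_1$. By \cite{SS22}, $K$ is a splitting subgroup, so a non-split extension of $G$-modules remains non-split over $K$.

Suppose first that $\DS_xS$ is multiplicity-free. Decompose $S$ under the centralizer of $\s$. Each multiplicity space is isomorphic to its contragredient and has $\dim\DS_x\le1$. So $S$ is split. This covers type $A^\infty_\infty$ and the ends of $D_\infty$.

Next suppose that $S$ is split and that $E=D_\alpha S$ is a simple $K$-module. Then $S|_K$ is the sum of $E$ and a projective module. Let $P$ be the projective cover of $S$. The sequence
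\[
0\to\operatorname{rad}P\to P\oplus(\operatorname{rad}P/\operatorname{soc}P)\to P/\operatorname{soc}P\to0
\]
is non-split, also over $K$. Up to projective summands, its ends are those of the same sequence for the projective cover $P'=\Lambda(\s_1)\otimes E$ of $E$ over $K$. The relevant $\operatorname{Ext}^1$ is $\Hom_K(P'/\operatorname{soc}P',E)$, which is one-dimensional. So the middle terms agree up to projective summands. Hence the neighbours of $S$ are split, and
\begin{equation}\label{eq:mesh}
\bigoplus_{\tilde S\text{ adjacent to }S}D_\alpha\tilde S\cong\s_1\otimes E.
\end{equation}

In type $D_\infty$ the Weyl group contains $-1$, so an element of $K_0$ interchanges $\alpha$ and $-\alpha$. Put $E_0=D_\alpha S_0$. Induction with \eqref{eq:mesh} shows that for $j\ge2$ the module $S_j$ is split and $D_\alpha S_j$ is simple over $K$. Its restriction to the identity component is $E_0\otimes(\C_{(j-1)\alpha}\oplus\C_{-(j-1)\alpha})$. This proves part (1) for these groups.

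For $SOSp(3|2)$, equation \eqref{eq:mesh} also shows that $D_\alpha S_0$ and $D_\alpha S_1$ are the two characters of $K_0/T$. For $SOSp(2|2)$, starting from the trivial module, it shows that the $D_\alpha S$ are the characters $\C_{j\alpha}$, each occurring once. In both cases $D_\alpha$ is fully faithful on sums of non-projective simple modules. Taking invariants under the component group gives the same statement for $OSp(2|2)$ and $OSp(3|2)$. So Theorem \ref{thm:branch} holds for these two groups. It is clear for $GL(1|1)$.

\subsection{Translation functors}

Let $G$ be $GL(m|n)$ or $OSp(m|2n)$. Let $\mathsf V$ be the natural module or its dual, and let $C$ be the Casimir element. Define $F_aM$ as the generalized $a$-eigenspace of $\frac12(C_{M\otimes\mathsf V}-C_M\otimes1)$ on $M\otimes\mathsf V$. This functor is exact. Its left and right adjoint $F_a^*$ is a functor of the same kind for $\mathsf V^*$. The Casimir element of $G$ acts on $\DS_xM$ as that of $G'$. So $F_a$ commutes with $\DS_x$, and with $D_\alpha$ on split modules.

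\begin{lemma}\label{lem:translation}
If $S$ is simple, then $F_aS$ is semisimple or has simple socle.

Suppose that the maximal torus of $G'$ is nontrivial, and let $S'_0$ be a simple $G'$-module. Then there are a choice of $\mathsf V$, a coordinate cocharacter $\eta$ of $G'$, and numbers $a_1,a_2,\dots$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Each $S'_i=F_{a_i}S'_{i-1}$ is simple.
\item If $S$ is a simple $G$-module and $S'_{i-1}$ occurs in $\DS_xS$, then $F_{a_i}S$ is semisimple and multiplicity-free.
\item Let $S_0,S_1,\dots$ be simple $G$-modules with $S_i\subset F_{a_i}S_{i-1}$. For all $i$ beyond a bound depending on $S_0$, the modules $S_i$ and $S'_i$ have the same largest $\eta$-weight.
\end{enumerate}
\end{lemma}

\begin{proof}
For $GL(m|n)$, use the standard Borel subgroup. For $OSp(m|2n)$, use the parabolic subgroup with Levi factor $GL_n\times O_m$. Grade modules by a cocharacter defining this subgroup. A simple module $S$ is determined by its top degree part $S^{\mathrm{top}}$, which is a simple module of the Levi factor. Call a module \emph{standard} if it is generated by such a top.

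The module $S\otimes\mathsf V$ has a filtration with standard quotients. Their tops are among the summands of $S^{\mathrm{top}}\otimes\mathsf V$, in order of decreasing degree. By Pieri's rule they are pairwise non-isomorphic. The summand $F_aS$ inherits such a filtration. It is also self-dual for a duality fixing all simple modules: the contragredient for $GL$, and the ordinary dual for $OSp$.

If all the tops in $F_aS$ have the same degree, then $F_aS$ is generated by its top degree. Dually, every nonzero submodule meets the top degree. So $F_aS$ is semisimple and multiplicity-free.

Suppose instead that there are exactly two tops, of different degrees, and that the socle is not simple. Then the simple module with the higher top lies in both the head and the socle. It has multiplicity one, so it splits off. The complement is standard and self-dual, hence simple. So the first assertion follows once we know that there are at most two tops.

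We also use that $\DS_x$ is compatible with central characters \cite{DS05,GHSS22}. For a highest weight $\lambda$, put $p_i=(\lambda+\rho,\varepsilon_i)$ and $q_j=(\lambda+\rho,\delta_j)$. If $S'$ occurs in $\DS_xS$, then the sums $\sum p_i^d-\sum q_j^d$ agree for $S$ and $S'$. Here $d\ge1$ for $GL$, and $d\ge2$ is even for $OSp$.

\emph{The general linear case.} The $p_i$ strictly decrease and the $q_j$ strictly increase. Let $\mathsf V$ be the natural module. A top of $F_aS$ arises by raising some $p_i$ from $a-\frac12$ to $a+\frac12$, or by lowering some $q_j$ from $a+\frac12$ to $a-\frac12$. So there are at most two. Put $\kappa(t)=\#\{i:p_i=t\}-\#\{j:q_j=t\}$. Both moves give dominant weights exactly when $\kappa(a-\frac12)-\kappa(a+\frac12)=2$. The function $\kappa$ is the same for $S$ and for every constituent of $\DS_xS$.

Suppose that the largest coordinate of $S'_0$ is $p_1$. Take $a_i=p_1+i-\frac12$, and let $\eta$ be dual to $\varepsilon_1$. At each step, the only move for $S'_{i-1}$ raises $p_1$. It does occur, through the product of the highest weight vectors. This gives (a), and the invariance of $\kappa$ gives (b). For large $i$, all coordinates of $S_{i-1}$ are at most $a_i-\frac12$. So its move must also raise $p_1$. As $(\rho,\varepsilon_1)$ depends only on $m-n$, this gives (c). If the largest coordinate of $S_0'$ is some $q_j$, argue symmetrically with the dual of the natural module.

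\emph{The orthosymplectic case.} Put $\ell=\lfloor m/2\rfloor$. Each simple module has an associated partition $\lambda$ with $\lambda_{\ell+1}\le n$. Its highest weight is
\[
\sum_{j\le n}\lambda^t_j\delta_j+\sum_{i\le\ell}\max(\lambda_i-n,0)\,\varepsilon_i .
\]
For the Borel subalgebra in which the $\varepsilon_i$ come first, its highest weight is $\sum_{i\le\ell}\lambda_i\varepsilon_i+\sum_{j\le n}\max(\lambda_j^t-\ell,0)\delta_j$ \cite[Chapter 2]{CW12}.

Put $s=(m-2n-1)/2$, which is the same for $G$ and $G'$. Give the box in row $i$ and column $j$ the \emph{label} $j-i+s$. Adding a box with label $a$ increases $\sum p_i^d-\sum q_j^d$ by $(a+\frac12)^d-(a-\frac12)^d$, for even $d$. By Pieri's rule, a top of $F_aS$ therefore arises by adding a box with label $a$ or by removing a box with label $-a$. Each such move gives at most one top, and there are no others, with two exceptions.
\begin{itemize}
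\item If $m$ is odd, and $\ell=0$ or $\lambda_\ell>n$, then $\lambda$ itself may occur once, for $a=0$. In this case no box with label $0$ can be added or removed.
\item If $m$ is even, then removing the box $(\ell,n+1)$ gives up to two tops of the same degree, for $a=-\frac12$. In this case no box with label $-\frac12$ can be added.
\end{itemize}
In both cases the only box that could be added is $(\ell+1,n+1)$, which is forbidden. So there are at most two tops.

Let $\mu(a)$ be the number of boxes with label $a$, and put
\[
H(a)=\delta_{a,s}+\mu(a+1)+\mu(a-1)-2\mu(a).
\]
Then $H(a)$ is $1$ if the partition has an addable box with label $a$, is $-1$ if it has a removable one, and is $0$ otherwise. So tops of different degrees occur in $F_aS$ only if $H(a)-H(-a)=2$. The polynomials $(a+\frac12)^d-(a-\frac12)^d$ with $d$ even span the odd polynomials. Hence the power sums determine $\mu(a)-\mu(-a)$. It follows that $H(a)-H(-a)$ is the same for $S$ and for every constituent of $\DS_xS$.

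Let $\nu$ be the partition of $S'_0$, write $G'=OSp(m'|2n')$, and put $\sigma=\nu_1-\nu_1^t+2s$. If $n'=0$ then $\sigma\ge0$, and if $m'\le1$ then $\sigma\le0$. So either $m'\ge2$ and $\sigma\ge0$, or $n'\ge1$ and $\sigma\le0$.

In the first case, keep adding boxes to the first row. Thus $a_i=\nu_1+s+i-1$, and $\eta$ is dual to $\varepsilon_1$. The inequality $\sigma\ge0$ persists. It implies that every removable box at step $i$ has label greater than $-a_i$. The added box does occur, through the product of the highest weight vectors for the second Borel subalgebra. This gives (a). It also shows that $H(a_i)-H(-a_i)\neq2$, which gives (b).

For large $i$, all labels in the partition of $S_{i-1}$ lie strictly between $-a_i$ and $a_i$. So $S_i$ is obtained by adding a box with label $a_i$, and this box lies in the first row. Hence $S_i$ and $S'_i$ have first rows of equal length, which gives (c). In the second case, argue in the same way with the first column and $\delta_1$.
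\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
By Section \ref{sec:defect1}, we may assume that $G$ is $GL(m|n)$ or $OSp(m|2n)$ and that the maximal torus of $G'$ is nontrivial. We use induction on the rank of $G_0$.

Let $\eta$ be as in Lemma \ref{lem:translation}. Its centralizer is $\mathbb G_m\times G^-$, where $G^-$ is a smaller group of the same type. This group contains $\s$ and $N$, and it meets every component of $G$. So the highest $\eta$-weight space of a simple $G$-module is a simple $G^-$-module. Together with its weight, it determines the module.

For part (1), put $Q(M)=\operatorname{coker}(M^\s\to\DS_xM)$. This is a $G'$-module. The module $\mathsf V$ is the sum of the corresponding $G'$-module and a projective $\s$-module, so $Q$ commutes with the $F_a$. Suppose that $Q(S_0)$ has a constituent $S'_0$, with $S_0$ simple. By (a) and (b), we can choose simple summands $S_i\subset F_{a_i}S_{i-1}$ such that $S'_i$ occurs in $Q(S_i)$. By (c), for large $i$ the functor $Q$ is nonzero on the highest $\eta$-weight space of $S_i$. This contradicts the inductive hypothesis, since $Q$ vanishes on split modules.

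So $Q$ vanishes on all simple modules. Let $S$ be simple, and lift dual weight bases of $\DS_xS$ and $\DS_xS^*$ to $\s$-invariant weight vectors. These split off a summand of $S$ with zero action, whose complement is killed by $\DS_x$. By contragredient duality, $\dim\DS_yS=\dim\DS_xS$. So the complement is also killed by $\DS_y$, and it is projective.

For part (2), semisimplicity follows from \ref{B5}. Suppose that $M_0$ is semisimple and multiplicity-free, and that a simple $(N\times G')$-module $E\boxtimes S'_0$ occurs at least twice in $D_\alpha M_0$. Discard the summands of $M_0$ that do not contribute. Put $F=F_{a_1}$. By (b), $FM_0$ is semisimple. Let $M_1$ be the multiplicity-free module with the same constituents. We claim that $E\boxtimes S'_1$ occurs at least twice in $D_\alpha M_1$.

Otherwise it occurs exactly once, in $D_\alpha\tilde S$ for one simple summand $\tilde S$. Then $FS$ contains $\tilde S$ exactly once for every simple summand $S$ of $M_0$, by (b). So each $S$ contributes exactly one copy of $E\boxtimes S'_0$, and $M_0$ is not simple. By adjunction, $M_0$ embeds in $F^*\tilde S$. This module does not have simple socle, so it is semisimple by Lemma \ref{lem:translation}. Therefore
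\[
2\le\dim\Hom(E\boxtimes S'_0,\,D_\alpha F^*\tilde S)=\dim\Hom(E\boxtimes S'_1,\,D_\alpha\tilde S)=1,
\]
which is absurd. This proves the claim.

Iterating, we obtain multiplicity-free semisimple modules $M_i$ such that $E\boxtimes S'_i$ occurs at least twice in $D_\alpha M_i$. By (c), for large $i$ all summands of $M_i$ have the same largest $\eta$-weight as $S'_i$. The corresponding weight space of $M_i$ is a multiplicity-free semisimple $G^-$-module, and its image under $D_\alpha$ is not multiplicity-free. This contradicts the inductive hypothesis.
\end{proof}

\end{document}
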